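# Time-Frequency Continuous-Variable Cluster States from the Minimum Number of Quantum Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many quantum memories are needed to emit a continuous-variable cluster state in the time-frequency modes of one beam. A 2D cluster with $d$ rows and arbitrary length has previously required a chain of $7d-3$ Raman memories. We show that $d$ memories, driven by six-tone control pulses, produce it from vacuum at one column per time bin, and that no linear scheme can use fewer. For an arbitrary graph the minimum is the largest rank of the adjacency matrix across a time cut, and it is attained without any direct coupling between memories. With only the single-tone operations and vacuum input of the earlier scheme, $2\lceil d/2\rceil+d$ memories suffice at two time bins per column, and $d+2$ at $d$ bins per column.

---

Multiplexing allows one optical channel to carry a very large entangled state. The cost then lies in the hardware that holds early parts of the state until later parts arrive. Delay lines have served this purpose in large continuous-variable (CV) cluster states [1,2] and in proposals that combine time and frequency encodings [3]. A recent experiment used a loop to create parallel 1D clusters in several spectral modes [4]. Raman quantum memories offer a programmable alternative, since they can address individual time-frequency (TF) modes, or plaquettes. Humphreys *et al.* [5] showed that a chain of $7d-3$ such memories generates a 2D cluster with $d$ rows and any number of columns. To our knowledge this count has not been lowered.

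Minimal memories have been studied in other settings. Sequentially emitted states are matrix product states [6], and the number of emitters needed for a qubit graph state is a cut rank of its graph [7]. Guo, Mueller and Liu [8] recently found the smallest bosonic register that exactly implements a given Gaussian unitary. These constructions use arbitrary gates within the register. A memory chain has no such gates: its memories communicate only through light, and only downstream. A cluster state is also specified only up to its finite-squeezing noise, so a useful lower bound must cover approximate states.

In this Letter we show that the one-way chain nevertheless reaches the minimum allowed to any linear device, which for the 2D cluster is $d$ memories. Table I summarizes the results. Complete derivations are given in the Supplemental Material (SM).

| Scheme | Control | Input light | Bins per column | Memories | Noise $\lVert\Sigma\rVert$ |
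|---|---|---|---|---|---|
| Ref. [5] | single-tone | vacuum | $\ge2$ | $7d-3$ | $O(\sigma^2)$ |
| SM II | six-tone | vacuum or squeezed | $1$ | $d$ | $\le5\sigma^2$ |
| SM IV B | single-tone | squeezed | $2$ | $d$ | $\le14\sigma^{4/3}$ |
| SM IV B | single-tone | vacuum | $T\ge2$ | $d+2\lceil d/T\rceil$ | $\le14\sigma^{4/3}$ |
| SM IV C | single-tone | vacuum | $T\ge2$ | $d+4\lceil d/T\rceil-2$ | $\le17\sigma^2$ |
| Lower bound, SM I | any | vacuum or squeezed | any | $\ge d$ | $\to0$ |

*Table I. Resources for a square-lattice cluster with $d$ rows. Here $\sigma^2=e^{-2r}/2$ is the squeezed variance. No noise bound depends on the size of the lattice.*

*Continuous-variable cluster states-* We take $[\hat q,\hat p]=i$, so that the vacuum variance is $1/2$. The cluster state of a graph with real symmetric adjacency matrix $A$ is characterized by its commuting nullifiers

$$\hat{\boldsymbol\delta}=\hat{\mathbf p}-A\hat{\mathbf q}. \tag{1}$$

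Let $\Sigma$ be their covariance matrix. As usual [9], a scheme generates the cluster state if $\Sigma\to0$ as the squeezing grows; we require this in operator norm. The quadratures of a node may differ from those of its field mode by a known rotation and rescaling, which only change the phase and gain of its homodyne measurement. For the square lattice we label nodes $(t,k)$, with column $t=1,\dots,n$ and row $k=1,\dots,d$.

*Memory chain-* We use the model of Ref. [5]. The beam passes once through $M$ memories, each with one stationary mode $\hat b$. In each time bin a classical control pulse makes a memory implement $e^{-i\hat H}$, where

$$\hat H=\hat b^\dagger\sum_k\big(\alpha_k\hat a_k+\beta_k\hat a_k^\dagger\big)+\text{h.c.} \tag{2}$$

and $\hat a_k$ are the plaquettes of that bin. Each $\alpha_k$ is a beam splitter (BS) coupling and each $\beta_k$ a two-mode squeezing (TMS) coupling. We assume that each is driven by its own control tone, without cross-talk. Phase shifts need no hardware, because they can be absorbed into the phases of later control pulses [5].

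The operations of Ref. [5] are *single-tone*, with one nonzero coefficient per pulse. Multi-tone driving has been proposed for frequency-domain interferometers [10] and for preparing stationary mechanical cluster states [11].

*Minimum number of memories-* Cut the emission process between two time bins. Let $C$ be the block of $A$ joining nodes that have left the chain to those that have not, with singular values $\lambda_1\ge\lambda_2\ge\cdots$. If only $M$ modes are stored at the cut, then

$$\lVert\Sigma\rVert\ge\lambda_{M+1},\qquad \operatorname{tr}\Sigma\ge2\sum_{j>M}\lambda_j . \tag{3}$$

This holds for any linear dynamics, with any squeezing, loss or direct coupling between memories (SM I). Modes held in delay lines count toward $M$. For a single edge and $M=0$, it reduces to the separability bound of Duan *et al.* [12].

Generating the cluster state therefore requires

$$M\ge\rho\equiv\max_{\rm cuts}\operatorname{rank}C. \tag{4}$$

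Between two columns of the square lattice $C$ contains the $d\times d$ identity. With $M<d$, some normalized combination of nullifiers thus has variance at least $1$, however strong the squeezing. Reordering the nodes does not help: if $n>4d$, every schedule with at most $d$ nodes per bin has $\rho\ge d$.

*2D cluster-* A single storage mode fed with squeezed light emits a 1D cluster, as Takeda *et al.* demonstrated with an optical loop [13]. To join $d$ such wires one would normally add controlled-Z (CZ) gates, which in Ref. [5] cost three memories each. We remove this cost by conjugating the wire operations with the CZ gates. The conjugated operation is again a single pulse of the form (2). The unwanted gates on the input side are harmless, because they leave the squeezed quadrature $\hat q$ unchanged.

The construction applies to any graph $A=W+B$ in which $W$ joins $(t,k)$ to $(t+1,k)$ with weight $w_{t,k}$, and $B$ is an arbitrary graph $B^{(t)}$ within each bin. In bin $t=0,\dots,n$, memory $k$ is driven with

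$$\hat H_{t,k}=i\theta_{t,k}\,i^{t}\hat L_{t,k}^\dagger\hat b_k+\text{h.c.}, \tag{5}$$

$$\hat L_{t,k}=\hat a_{t,k}\cosh r-\hat a_{t,k}^\dagger\sinh r-\frac{i e^{-r}}{2}\sum_jB^{(t)}_{kj}\big(\hat a_{t,j}+\hat a_{t,j}^\dagger\big). \tag{6}$$

Bin $0$ only loads the memories, and $B^{(0)}=0$. The angles lie in $(0,\pi)$ and are fixed by

$$\theta_{0,k}=\theta_{n,k}=\pi/2,\qquad \cot\theta_{t,k}=w_{t,k}\sin\theta_{t+1,k}\quad(1\le t<n). \tag{7}$$

For vacuum input, the nodes $(e^{-r}\hat q,e^{r}\hat p)$ then have exactly (SM II)

$$\Sigma=\sigma^2\,(I+W^2). \tag{8}$$

Edges within a bin add neither memories nor noise. For the square lattice each memory addresses three plaquettes with six tones, each nullifier has variance at most $3\sigma^2$, and every plaquette after bin $0$ is a node. The same $d$ memories produce 3D cubic lattices with $d$ nodes per layer. By Eq. (4), the count is optimal in both cases.

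If the input light is already squeezed, with $\operatorname{Var}\hat q=\sigma^2$, we set $r=0$ in Eq. (6). The result (8) is unchanged, and the control amplitudes no longer grow with the squeezing.

*Arbitrary graphs-* The bound (4) is attained for every graph and every assignment of nodes to time bins (SM III). A chain of $\rho$ memories performing only BS operations on identically squeezed plaquettes gives

$$\Sigma=\sigma^2(I+A^2). \tag{9}$$

The nodes of each bin emerge as a known orthonormal basis of its frequency modes. With one node per bin, the nodes are the plaquettes themselves and all controls are single-tone. Adding TMS tones removes the need for squeezed input.

The state in Eq. (9) is the linear-optics cluster state of Refs. [9,14], and cascade realizations of passive systems are known in control theory [15]. What we add is that this state always has a causal realization with only $\rho$ stored modes.

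*Single-tone control-* Most of the saving survives with exactly the resources of Ref. [5], namely single-tone pulses and vacuum input. Two memories can supply one squeezed plaquette per bin, so any graph can be emitted node by node with $\rho+2$ memories.

For the square lattice we can also keep the rate high. Suppose that one column is emitted every $T\ge2$ bins. A linking memory in Ref. [5] needs one bin to store a qumode and another to couple it, so $T=2$ is the natural point of comparison. We give two constructions in SM IV.

The first uses one weak BS per edge and needs $d+2\lceil d/T\rceil$ memories, or just $d$ if squeezed light is supplied. Its noise falls as $\sigma^{4/3}$, so it demands more squeezing. The second joins strips of the lattice with two-memory CZ gates. It needs $d+4\lceil d/T\rceil-2$ memories and keeps the $\sigma^2$ scaling. Its nullifier variances are at most $4\sigma^2$ for $T=2$, against $2\sigma^2$ for the two-mode squeezed pairs of Ref. [5].

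For even $d$ and $T=2$, these counts are $2d$ and $3d-2$. For $T=d$, both equal $d+2$.

*Measurements and imperfections-* The nodes can be separated and measured as in Ref. [5], and we likewise count only the memories used for generation. Loss during storage does not accumulate along the cluster. With squeezed input and storage efficiency $\eta$ per bin, the chain (5) reaches nullifier variances of order $1-\eta$ for all $n$ and $d$ (SM V). Schemes with rescaled nodes are more sensitive to optical loss, whose vacuum noise is rescaled too. For Eq. (5) with vacuum input the enhancement is of order $e^{2r}$, so squeezed input is preferable where it is available.

*Conclusions-* The memory cost of a CV cluster state is its cut rank, even for a one-way chain of uncoupled memories. For the 2D TF cluster this replaces $7d-3$ by the optimal value $d$. One gap remains. With single-tone pulses and vacuum input together, we have shown only that the minimum lies between $d$ and $d+2\lceil d/T\rceil$.

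---

# Supplemental Material

## I. Lower bound on the number of memories

### A. Noise at a time cut

Let $E$ and $F$ be the early and late nodes, so that $C=A[E,F]$. We make two assumptions:

1. The quadratures of the late nodes are linear in the $2M$ memory quadratures at the cut and in the quadratures of modes entering afterwards. The latter include any loss or noise modes.
2. The modes entering afterwards are uncorrelated with the memories and the early nodes.

The state at the cut is otherwise arbitrary, with finite second moments.

Write $\hat{\boldsymbol\delta}=\hat{\boldsymbol\delta}^E+\hat{\boldsymbol\mu}+\hat{\boldsymbol\nu}$. The three terms act on the early nodes, the memories and the later inputs, respectively, and so commute with one another. Define real antisymmetric matrices by

$$[\hat\delta^E_j,\hat\delta^E_k]=iJ_{jk},\qquad[\hat\mu_j,\hat\mu_k]=iK_{jk},\qquad[\hat\nu_j,\hat\nu_k]=i\Gamma_{jk}.$$

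From Eq. (1), $\hat\delta^E_j=\mathbb 1_{j\in E}\,\hat p_j-\sum_{l\in E}A_{jl}\hat q_l$, which gives

$$J=\begin{pmatrix}0&C\\-C^T&0\end{pmatrix}.$$

Since $\hat{\boldsymbol\mu}$ involves only $2M$ quadratures, $\operatorname{rank}K\le2M$. Since the full nullifiers commute, $J+K=-\Gamma$.

The vectors $\hat{\boldsymbol\delta}^E+\hat{\boldsymbol\mu}$ and $\hat{\boldsymbol\nu}$ have commutator matrices $-\Gamma$ and $\Gamma$. By the uncertainty relation and its complex conjugate, the covariance of each is at least $\pm i\Gamma/2$, for both signs. They are uncorrelated, so their covariances add:

$$\Sigma\ge\pm i\Gamma .$$

Evaluating this in an eigenbasis of $i\Gamma$ gives $\lVert\Sigma\rVert\ge\lambda_1(\Gamma)$ and $\operatorname{tr}\Sigma\ge\sum_j\lambda_j(\Gamma)$.

Weyl's singular value inequality, $\lambda_{j+l-1}(X+Y)\le\lambda_j(X)+\lambda_l(Y)$ [16], yields $\lambda_j(\Gamma)\ge\lambda_{j+2M}(J)$. The nonzero singular values of $J$ are those of $C$, each taken twice. This proves Eq. (3).

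The argument also applies to any subset of the nullifiers. For a cut between two columns of the square lattice, the $2d$ nullifiers of those columns have mean variance at least $1-M/d$.

### B. The square lattice in any order

Let $n>4d$, with at most $d$ nodes emitted per bin. At the first cut with $|E|\ge2d^2$ we also have $|F|\ge2d^2$.

Suppose that no column lies entirely in $F$. The nodes of $F$ occupy at least $2d$ columns, and each of these contains an edge crossing the cut. Choosing such edges in $d$ mutually non-adjacent columns gives a $d\times d$ identity submatrix of $C$. The same reasoning applies if no column lies entirely in $E$.

Otherwise one column lies in $E$ and another in $F$. By reflection we may take the first to have the smaller index. In row $k$, let $(\tau_k+1,k)$ be the first node of $F$ beyond that column, so that $(\tau_k,k)\in E$. Consider the submatrix of $C$ joining the nodes $(\tau_k,k)$ to the nodes $(\tau_l+1,l)$. Its diagonal entries are $1$, and an off-diagonal entry can be nonzero only if $\tau_k=\tau_l+1$. Sorting by $\tau$ makes it triangular.

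In every case $\operatorname{rank}C\ge d$.

## II. Multi-tone generation with one memory per row

Write $\hat L_{t,k}=(Q_{t,k}+iP_{t,k})/\sqrt2$. Equation (6) gives

$$Q_{t,k}=e^{-r}\hat q_{t,k},\qquad P_{t,k}=e^{r}\hat p_{t,k}-\sum_jB^{(t)}_{kj}Q_{t,j}.$$

Because $B^{(t)}$ is symmetric, these are canonical pairs, and pairs with different labels commute. Memory $k$ therefore changes only its own pair, and we can treat each row separately and drop the index $k$. In terms of the outgoing fields, the nullifiers of $A=W+B$ are

$$\hat\delta_t=P_t-w_{t-1}Q_{t-1}-w_tQ_{t+1},\qquad w_0=w_n=0 .$$

Let $(\xi_t,\pi_t)$ be the incoming values of $(Q_t,P_t)$. The $\xi_t$ of all rows and bins are uncorrelated, with variance $\sigma^2$, whatever $B$ is.

Let $i^t\hat b=(x_t+iy_t)/\sqrt2$ just before bin $t$, and use primes for the values just after it. Equation (5) is a BS between $i^t\hat b$ and $\hat L_t$. With $c_t=\cos\theta_t$ and $s_t=\sin\theta_t$, it gives

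$$Q_t=c_t\xi_t+s_tx_t,\qquad x_t'=c_tx_t-s_t\xi_t,$$
$$P_t=c_t\pi_t+s_ty_t,\qquad y_t'=c_ty_t-s_t\pi_t .$$

Rearranging,

$$s_tx_t=Q_t-c_t\xi_t,\qquad s_tx_t'=c_tQ_t-\xi_t,\qquad s_tP_t=y_t-c_ty_t'. \tag{S1}$$

The factor $i^t$ connects successive bins through

$$x_{t+1}=-y_t',\qquad y_{t+1}=x_t'. \tag{S2}$$

Hence $s_tP_t=x'_{t-1}+c_tx_{t+1}$. By Eq. (7), $w_t=c_t/(s_ts_{t+1})$. Substituting the first two relations of (S1), we find

$$\hat\delta_t=-\frac{\xi_{t-1}}{s_{t-1}s_t}-w_tc_{t+1}\,\xi_{t+1}. \tag{S3}$$

This includes both ends of the row, since $c_0=c_n=0$. The operators $\pi_t$ and the initial memory state have dropped out.

Using $s_t^{-2}=1+w_t^2s_{t+1}^2$ twice,

$$\frac{\operatorname{Var}\hat\delta_t}{\sigma^2}=\frac1{s_t^2}+w_{t-1}^2+w_t^2c_{t+1}^2=1+w_{t-1}^2+w_t^2 .$$

The only other nonzero covariance is between $\hat\delta_t$ and $\hat\delta_{t+2}$, which share $\xi_{t+1}$. It equals $\sigma^2w_tc_{t+1}/(s_{t+1}s_{t+2})=\sigma^2w_tw_{t+1}$. This proves Eq. (8).

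For unit weights $\lVert W\rVert\le2$, so $\lVert\Sigma\rVert\le5\sigma^2$. In that case Eq. (7) reproduces the Fibonacci transmissivities of Ref. [13].

## III. Generation of arbitrary graphs

Let there be $N$ nodes, of which $f_t$ are assigned to bin $t$ and $N_t$ to bins $1,\dots,t$. We use $\rho+N$ independent input modes $\hat z_j$, each with $\operatorname{Var}\hat q=\sigma^2$. The first $\rho$ are swapped into the memories beforehand. A further $f_t$ arrive in bin $t$, in order of their index.

### A. A causal choice of output modes

Following the linear-optics construction [9], set

$$R=(I+A^2)^{1/2},\qquad U=(iI-A)R^{-1}O,$$

where $O$ is a real $N\times(\rho+N)$ matrix with $OO^T=I$. Then $UU^\dagger=I$, so $U\hat{\mathbf z}$ is a set of $N$ orthonormal modes. For any $U=X+iY$,

$$\hat{\mathbf p}_{\rm out}=Y\hat{\mathbf q}+X\hat{\mathbf p},\qquad \hat{\mathbf q}_{\rm out}=X\hat{\mathbf q}-Y\hat{\mathbf p}. \tag{S4}$$

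Here $X=-AR^{-1}O$ and $Y=R^{-1}O$, so $\hat{\boldsymbol\delta}=RO\hat{\mathbf q}$. Equation (9) follows for every choice of $O$.

We choose $O$ to make $U$ causal. Let $\mathcal R_t\subset\mathbb R^N$ be spanned by the first $N_t$ rows of $R^{-1}$ and of $AR^{-1}$. Since $R$ is invertible, $\mathcal R_t$ has the same dimension as the span of the first $N_t$ rows of $I$ and of $A$. If $C_t$ is the cut block after bin $t$, then

$$\dim\mathcal R_t=N_t+\operatorname{rank}C_t\le N_t+\rho .$$

These spaces are nested. The Gram–Schmidt process therefore gives an orthonormal basis of $\mathbb R^N$ whose first $\dim\mathcal R_t$ vectors span $\mathcal R_t$, for all $t$. Take these vectors, followed by $\rho$ zero vectors, as the columns of $O$.

The first $N_t$ rows of $U$ are now supported on the first $\rho+N_t$ inputs. These are exactly the inputs that have arrived by bin $t$.

### B. Realization in a single pass

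Identify each mode with its coefficient vector in $\mathbb C^{\rho+N}$. Suppose that all earlier bins have been emitted correctly. By unitarity, the memories and the incoming plaquettes of bin $t$ span the orthogonal complement of the emitted rows of $U$ within $\mathbb C^{\rho+N_t}$. This complement contains the $f_t$-dimensional space $\mathcal S$ spanned by the rows due in bin $t$.

It remains to route $\mathcal S$ into the light, which we do by a variant of triangular elimination [17]. Let $\mathcal V_m$ be spanned by the incoming plaquettes and the memory modes $b_1,\dots,b_m$. Set $\mathcal S_\rho=\mathcal S$. Given $\mathcal S_m\subset\mathcal V_m$, choose an $f_t$-dimensional space $\mathcal S_{m-1}\subset\mathcal V_{m-1}$ that contains the orthogonal projection of $\mathcal S_m$ onto $\mathcal V_{m-1}$. This ends with $\mathcal S_0=\mathcal V_0$.

Each $\mathcal S_m$ is a hyperplane in $\mathcal S_{m-1}\oplus\mathbb Cb_m$. Up to a phase, its unit normal is $b_m\cos\theta-\ell\sin\theta$ for some unit vector $\ell\in\mathcal S_{m-1}$. If the light arriving at memory $m$ spans $\mathcal S_{m-1}$, then $\ell$ is a superposition of the arriving plaquettes. A BS between $b_m$ and $\ell$ leaves the normal in the memory, and the departing light spans $\mathcal S_m$.

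After the last memory the light spans $\mathcal S$, which completes the induction. For $f_t=1$, each $\ell$ is a single plaquette and the node is emitted up to a known phase.

For vacuum input, replace every plaquette operator $\hat a$ in the Hamiltonians by $\hat a\cosh r-\hat a^\dagger\sinh r$. This is a canonical transformation, and the $q$ quadrature of the new operator has vacuum variance $\sigma^2$. The derivation is otherwise unchanged.

## IV. Single-tone constructions

### A. Squeezed light from two memories

The first memory applies TMS of strength $r$ in odd bins and a full swap in even bins. Each swap resets it to vacuum, so it emits independent two-mode squeezed pairs.

The second memory applies a full swap in odd bins and a balanced BS in even bins. The BS converts the pair into two independent squeezed vacua. One leaves at once, and the other leaves at the next swap.

From the second bin onward, every bin of this frequency thus carries a pure squeezed vacuum with variance $\sigma^2$ and known phase. Together with Sec. III, this gives the count $\rho+2$.

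### B. One weak beam splitter per edge

Start every node in a pure squeezed state with $\operatorname{Var}\hat p=\sigma^2$. On each edge $e=\{j,k\}$, in any order, apply the BS with mode matrix $\exp(igA_e)$, where $A_e$ is the adjacency matrix of that edge alone.

Expand the product as $U=\sum_m(ig)^mU_m$, with $U_0=I$ and $U_1=A$. Each $U_m$ is a sum of distinct words from the expansion of $A^m=(\sum_eA_e)^m$, with coefficients between $0$ and $1$. Hence $0\le U_m\le A^m$ entry by entry, and $\lVert U_m\rVert\le4^m$.

Put $h=4g\le1/2$ and $U=X+iY$. Summing the even and odd terms separately,

$$\lVert X-I\rVert\le\tfrac43h^2,\qquad\lVert Y-gA\rVert\le\tfrac43h^3 .$$

Take the node quadratures to be $(\sqrt g\,\hat q,\ \hat p/\sqrt g)$. By Eq. (S4),

$$\sqrt g\,\hat{\boldsymbol\delta}=(Y-gAX)\hat{\mathbf q}+(X+gAY)\hat{\mathbf p}.$$

The first matrix equals $(Y-gA)-gA(X-I)$ and has norm at most $3h^3$. The second is the real part of $(I-igA)U$ and has squared norm at most $1+h^2\le5/4$. For $\sigma^2\le1/8$ we choose $h^3=\sigma^2$ and obtain

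$$\lVert\Sigma\rVert\le\frac4h\left(\frac{9h^6}{4\sigma^2}+\frac54\sigma^2\right)=14\,\sigma^{4/3}.$$

To realize this circuit, assign memory $k$ and frequency $\lceil k/T\rceil$ to row $k$. Node $(t,k)$ enters memory $k$ in bin $(t-1)T+k$ and leaves it in bin $tT+k$. Two operations take place in the latter bin:

1. Memory $k$ applies the gate between $(t,k)$ and the incoming node $(t+1,k)$, and exchanges the two. Up to phases, this is a single BS. At the two ends of the row it is a plain swap.
2. Memory $k+1$, which holds $(t,k+1)$, applies the gate between that node and the departing node $(t,k)$.

Every edge receives exactly one gate. Memory $k$ acts only in bins congruent to $k$ or $k-1$ modulo $T$, and these are distinct for $T\ge2$. Rows that share a frequency use different bins. The lattice therefore needs $d$ memories, plus two for each of the $\lceil d/T\rceil$ frequencies if the squeezed light is made as in Sec. IV A.

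### C. Strips joined by two-memory CZ gates

Up to a rescaling of the nodes, a CZ gate requires only two operations. For modes $1$ and $2$, use the canonical pairs $(\hat p_1,-\hat q_1)$ and $(\hat q_2,\hat p_2)$. With suitable control phases, a BS followed by a TMS acts on $(\hat p_1,\hat q_2)^T$ as

$$G=\begin{pmatrix}\cosh u&\sinh u\\\sinh u&\cosh u\end{pmatrix}\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix},$$

and on the conjugate quadratures as $(G^T)^{-1}$. If $\tanh u=\tan\phi$, then

$$G=\begin{pmatrix}\kappa&0\\0&1/\kappa\end{pmatrix}\begin{pmatrix}1&\tan2\phi\\0&1\end{pmatrix},\qquad\kappa=\sqrt{\cos2\phi}.$$

For $\phi=\pi/8$ this gives $\hat p_1\to\kappa(\hat p_1+\hat q_2)$, $\hat p_2\to\kappa(\hat p_2+\hat q_1)$ and $\hat q_j\to\hat q_j/\kappa$. This is a CZ gate followed by a rescaling of each node.

Divide the rows into $\lceil d/T\rceil$ strips, all of width $T$ except possibly the last. Give each strip its own frequency and its own two-memory source. In each period of $T$ bins, every strip emits one column, one node per bin, in order of increasing row. In a strip of width $d'$, only the last $d'$ emitted nodes can have late neighbors. By Sec. III the strip needs at most $d'$ memories, making $d$ in total.

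At the boundary between strips $j$ and $j+1$, we must link two nodes in each column. Node $1$ is in the first row of strip $j+1$ and occupies the first bin of the period. Node $2$ is in the last row of strip $j$ and occupies the last bin. Two further memories suffice:

1. The upstream memory swaps with frequency $j+1$ in the first bin of every period, storing node $1$. In the last bin it applies the BS between nodes $1$ and $2$.
2. The downstream memory swaps with frequency $j$ in the last bin of every period, storing node $2$. In the next bin the upstream memory releases node $1$, and the downstream memory applies the TMS.

Each memory performs at most one operation per bin, and both boundary rows are simply delayed by one period. For $T\ge2$ no node takes part in two links. The total is

$$d+2\lceil d/T\rceil+2\big(\lceil d/T\rceil-1\big)=d+4\lceil d/T\rceil-2 .$$

A CZ gate carries the old nullifiers into those of the enlarged graph. Thus $\Sigma=\sigma^2(I+A_S^2)$, where $A_S$ is the adjacency matrix of the disjoint strips, and $\lVert\Sigma\rVert\le17\sigma^2$. For $T=2$ the strips have degree at most three, so each nullifier has variance at most $4\sigma^2$.

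## V. Cluster state generation with imperfect memories

Consider the square-lattice scheme of Sec. II, with $r=0$ in the controls and pure squeezed input. Let every memory suffer loss $1-\eta$ between successive bins. Equation (S2) becomes

$$x_{t+1}=-\sqrt\eta\,y_t'+\sqrt{1-\eta}\,u_{t+1},\qquad y_{t+1}=\sqrt\eta\,x_t'+\sqrt{1-\eta}\,v_{t+1},$$

where $u$ and $v$ are vacuum quadratures. Equation (S1) still holds, and the right-hand side of Eq. (S3) gains the term

$$-\frac{1-\sqrt\eta}{s_t}\,\big(x'_{t-1}+c_ty_t'\big)+\frac{\sqrt{1-\eta}}{s_t}\,\big(v_t-c_tu_{t+1}\big).$$

Within one row the dynamics is passive in the variables $(Q,P)$. Each memory quadrature is therefore a unit-norm combination of the $\xi_t$, $\pi_t$, $u_t$ and $v_t$ of that row. These are uncorrelated and have variances at most $V=1/(4\sigma^2)+2\sigma^2$, so $V$ also bounds the variance of each memory quadrature.

For unit weights, $|c_t|/s_t\le1$ and $1/s_t^2\le2$. The triangle inequality for standard deviations then gives

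$$\sqrt{\operatorname{Var}\hat\delta_{t,k}}\le\sqrt3\,\sigma+(1+\sqrt2)(1-\sqrt\eta)\sqrt V+\sqrt{\tfrac32(1-\eta)} .$$

This bound is independent of $n$ and $d$. Choosing $\sigma^2=1-\eta$ makes every nullifier variance $O(1-\eta)$. The estimate covers storage loss only. It does not treat optical loss between the memories, and it is not a fault-tolerance threshold.

---

## References

[1] W. Asavanant *et al.*, Science **366**, 373 (2019).

[2] M. V. Larsen, X. Guo, C. R. Breum, J. S. Neergaard-Nielsen, and U. L. Andersen, Science **366**, 369 (2019).

[3] R. N. Alexander, P. Wang, N. Sridhar, M. Chen, O. Pfister, and N. C. Menicucci, Phys. Rev. A **94**, 032327 (2016).

[4] É. Gillet, B. Oriot, R. L. Rincón Celis, and V. Parigi, arXiv:2612.29116 (2026).

[5] P. C. Humphreys, W. S. Kolthammer, J. Nunn, M. Barbieri, A. Datta, and I. A. Walmsley, Phys. Rev. Lett. **113**, 130502 (2014); arXiv:1405.5361.

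[6] C. Schön, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. **95**, 110503 (2005).

[7] B. Li, S. E. Economou, and E. Barnes, npj Quantum Inf. **8**, 11 (2022).

[8] F. Guo, F. Mueller, and Y. Liu, arXiv:2609.05250 (2026).

[9] P. van Loock, C. Weedbrook, and M. Gu, Phys. Rev. A **76**, 032321 (2007).

[10] G. T. Campbell *et al.*, Phys. Rev. Lett. **113**, 063601 (2014).

[11] O. Houhou, H. Aissaoui, and A. Ferraro, Phys. Rev. A **92**, 063843 (2015).

[12] L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **84**, 2722 (2000).

[13] S. Takeda, K. Takase, and A. Furusawa, Sci. Adv. **5**, eaaw4530 (2019).

[14] S. B. Korolev, A. D. Manukhova, K. S. Tikhonov, T. Yu. Golubeva, and Yu. M. Golubev, arXiv:1811.05241 (2018).

[15] H. I. Nurdin, IEEE Trans. Autom. Control **55**, 2439 (2010).

[16] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge University Press, 1991), Theorem 3.3.16.

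[17] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
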